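# The Ginzburg–Landau limit of the two-dimensional Ericksen–Leslie system without ε-regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kortum proved that solutions of the Ginzburg–Landau approximation on the two-torus subconverge, globally in time, to weak solutions of the simplified Ericksen–Leslie system. We give a short proof that uses no small-energy regularity theorem, no concentration set and no defect measure. We show that the penalty term tends to zero in $L^1$. We then apply one linear lemma on the operator $\bar\partial$ twice: to the complex gradient of the director, and to its square.

## 1. The theorem, earlier proofs, and what is new

Let $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$, $T>0$ and $Q=\mathbb T^2\times(0,T)$. Write $\|\cdot\|_p$ for the spatial $L^p$ norm. Let $L^2_\sigma$ be the space of divergence-free fields in $L^2(\mathbb T^2;\mathbb R^2)$ with mean zero, and let $H^s_\sigma=H^s\cap L^2_\sigma$. Put $(\nabla d\odot\nabla d)_{ij}=\partial_i d\cdot\partial_j d$.

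Fix $v_0\in L^2_\sigma$ and $d_0\in H^1(\mathbb T^2;\mathbb S^2)$. The Ginzburg–Landau approximation is

$$
\begin{aligned}
&\partial_t v_\varepsilon+(v_\varepsilon\cdot\nabla)v_\varepsilon+\nabla p_\varepsilon-\Delta v_\varepsilon=-\operatorname{div}(\nabla d_\varepsilon\odot\nabla d_\varepsilon),\qquad \operatorname{div}v_\varepsilon=0,\\
&\partial_t d_\varepsilon+(v_\varepsilon\cdot\nabla)d_\varepsilon=\Delta d_\varepsilon+\varepsilon^{-2}(1-|d_\varepsilon|^2)d_\varepsilon,
\end{aligned}\tag{1}
$$

with initial value $(v_0,d_0)$. By Lin and Liu [12], for each $\varepsilon>0$ it has a unique weak solution with

$$
v_\varepsilon\in L^\infty(0,T;L^2_\sigma)\cap L^2(0,T;H^1_\sigma),\qquad
d_\varepsilon\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2).
$$

**Theorem** (Kortum [11, Theorems 2.1 and 2.2]). *Every sequence $\varepsilon_k\to0^+$ has a subsequence along which $(v_{\varepsilon_k},d_{\varepsilon_k})$ converges, weakly-∗ in $L^\infty(0,T;L^2\times H^1)$ and a.e. in $Q$, to a weak solution $(v,d)$ of the Ericksen–Leslie system. That is,*

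$$
v\in L^\infty(0,T;L^2_\sigma)\cap L^2(0,T;H^1_\sigma),\qquad
d\in L^\infty(0,T;H^1)\cap H^1(0,T;L^{4/3}),\qquad |d|=1\ \text{a.e.},
$$

*we have $(v(t),\nabla d(t))\rightharpoonup(v_0,\nabla d_0)$ in $L^2$ as $t\to0^+$, and*

$$
\int_Q -v\cdot\partial_t\varphi+(\nabla v-v\otimes v-\nabla d\odot\nabla d):\nabla\varphi=\int_{\mathbb T^2}v_0\cdot\varphi(0),\tag{2}
$$

$$
\int_Q(\partial_t d+(v\cdot\nabla)d)\cdot\xi+\nabla d:\nabla\xi-|\nabla d|^2d\cdot\xi=0\tag{3}
$$

*for all $\varphi\in C^\infty(\overline Q;\mathbb R^2)$ with $\operatorname{div}\varphi=0$ and $\varphi(T)=0$, and all $\xi\in C^\infty(\overline Q;\mathbb R^3)$. Moreover, for every $t\in[0,T]$,*

$$
\|v(t)\|_2^2+\|\nabla d(t)\|_2^2+2\int_0^t\Big(\|\nabla v\|_2^2+\big\|\Delta d+|\nabla d|^2d\big\|_2^2\Big)\le\|v_0\|_2^2+\|\nabla d_0\|_2^2.\tag{4}
$$

The difficulty is the stress $\nabla d_\varepsilon\odot\nabla d_\varepsilon$, which the energy bounds only in $L^1$.

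### Earlier proofs

Global weak solutions were first constructed by Lin, Lin and Wang [13] and by Hong [10]. Hong also proved convergence of (1) up to the first singular time. Kortum's proof of global convergence works at a fixed time and has three stages.

1. An ε-regularity theorem gives strong $H^1$ convergence wherever the energy is small. It uses a polar decomposition, a nonlinear $W^{2,4/3}$ estimate, and a separate estimate for the modulus.
2. A covering and diagonal argument gives strong convergence off a finite set.
3. The concentration-cancellation method of DiPerna and Majda [5] removes this set. This stage uses an improved bound on $\partial_t v_\varepsilon$.

The simplest later argument I know is that of Du, Huang and Wang [6], who treat bounded domains and general compact targets. They keep stages 1 and 2. They replace stage 3 by Pohozaev identities at each concentration point, which also show that the penalty energy vanishes. For sequences of solutions of the *unpenalized* system, they use an $L^p$ estimate for the Hopf differential. The recent work of Du, Lee and Simonett [7] on nematic electrolytes again uses small-energy compactness, a finite bad set and a Pohozaev argument.

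### What is new

The contribution of this note is the proof, which needs none of the three stages. It never proves strong $H^1$ convergence on any open set, and it never locates the points where energy concentrates.

Divergence-free test fields see only the Hopf differential $\Phi$ of the director. It satisfies $\bar\partial\Phi=f+\partial P$, where $f$ is bounded in $L^1$ and $P$ is the penalty density. One rescaling shows that $P\to0$ in $L^1$. The equation then forces the distributional limit of $\Phi$ to equal its pointwise limit, which is easy to identify.

This argument is Section 2. Section 3 contains the integration in time and the routine parts of the limit passage.

The ingredients have known ancestors.

- The use of the Hopf differential in this problem comes from [6].
- Lemma 1 is a variant of Allard's strong constancy lemma [1], proved by the method of De Philippis and Rindler [3]. See also [8, Lemma 3.5].
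- Lemma 2 uses blow-up at scale $\varepsilon$, as in Lin and Wang [14], and the Derrick–Pohozaev identity [4].
- The director equation is handled by the cross-product argument of Chen [2].

All of these steps are proved below.

### Standard facts used

We use the Sobolev, Rellich and Ladyzhenskaya embeddings, the interior $H^2$ estimate for $\Delta$, and the following linear facts.

**Aubin–Lions–Simon** [15, Corollary 4]. Let $X\subset B\subset Y$ be Banach spaces, with the first embedding compact. Consider a sequence whose time derivatives are bounded in $L^2(0,T;Y)$. If it is bounded in $L^2(0,T;X)$, it is precompact in $L^2(0,T;B)$. If it is bounded in $L^\infty(0,T;X)$, it is precompact in $C([0,T];B)$.

**The Cauchy kernel.** Identify $\mathbb R^2$ with $\mathbb C$. Put $\partial=\frac12(\partial_1-i\partial_2)$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$, so that $4\bar\partial\partial=\Delta$. The function $K(z)=1/(\pi z)$ is a fundamental solution of $\bar\partial$.

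- **(K1)** For any discs $D$ and $D'$, the map $F\mapsto K*F$ is a compact operator from $L^1(D')$ to $L^1(D)$. Since $K\in L^1_{\rm loc}$, this follows from Young's inequality and the Kolmogorov–Riesz criterion.
- **(K2)** If $g\in L^2(\mathbb C)$ has compact support, then $\partial(K*g)\in L^2(\mathbb C)$ and
$$\big|\{|\partial(K*g)|>\lambda\}\big|\le C\lambda^{-1}\|g\|_1\qquad\text{for all }\lambda>0.$$

Fact (K2) is the textbook Calderón–Zygmund weak type $(1,1)$ inequality [16, Chapter II]. It is a step in the usual proof of the $W^{2,p}$ estimate [9, Theorem 9.9], which stage 1 of the earlier proofs already uses.

## 2. Weak continuity of the stress

**Lemma 1.** *Let $h_k$ and $f_k$ be bounded in $L^1(\mathbb T^2;\mathbb C)$. Let $g_k\in L^2(\mathbb T^2;\mathbb C)$ satisfy $\|g_k\|_1\to0$. Suppose that, in distributions,*

$$\bar\partial h_k=f_k+\partial g_k .$$

*Then a subsequence of $h_k$ converges almost everywhere and in distributions to one and the same function $h\in L^1(\mathbb T^2)$.*

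*Proof.* Regard all functions as periodic on $\mathbb C$. Take an open disc $D\supset[0,2\pi]^2$ and $\chi\in C_c^\infty(\mathbb C)$ with $\chi=1$ on $D$. Then

$$
\bar\partial(\chi h_k)=F_k+\partial(\chi g_k),\qquad F_k:=\chi f_k+h_k\,\bar\partial\chi-g_k\,\partial\chi .
$$

The $F_k$ are bounded in $L^1$ and supported in a fixed disc. Convolving with $K$ gives

$$
h_k=K*F_k+\partial\big(K*(\chi g_k)\big)\qquad\text{on }D.
$$

By (K1), the first term converges in $L^1(D)$ to some $h$ along a subsequence. The second term tends to zero in measure by (K2). It also tends to zero in distributions, because $K*(\chi g_k)\to0$ in $L^1(D)$ by (K1).

So $h_k\to h$ on $D$ in distributions and in measure, and a further subsequence converges a.e. The periodic translates of $D$ cover $\mathbb C$, so the same holds on $\mathbb T^2$. ∎

For an $\mathbb R^3$-valued map $u\in H^2_{\rm loc}$, define the penalty density, the energy density and the tension by

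$$
P_\varepsilon(u)=\frac{(1-|u|^2)^2}{4\varepsilon^2},\qquad
e_\varepsilon(u)=\tfrac12|\nabla u|^2+P_\varepsilon(u),\qquad
\tau_\varepsilon(u)=\Delta u+\frac{1-|u|^2}{\varepsilon^2}\,u .
$$

Extend the dot product bilinearly to $\mathbb C^3$. The Hopf differential of $u\in H^1_{\rm loc}$ is

$$
\Phi(u)=2\,\partial u\cdot\partial u=\tfrac12\big(|\partial_1u|^2-|\partial_2u|^2\big)-i\,\partial_1u\cdot\partial_2u .
$$

If $\operatorname{div}\varphi=0$, then

$$
(\nabla u\odot\nabla u):\nabla\varphi=2\,\partial_1\varphi_1\operatorname{Re}\Phi(u)-(\partial_1\varphi_2+\partial_2\varphi_1)\operatorname{Im}\Phi(u).\tag{5}
$$

For $u\in H^2_{\rm loc}$ we have $\bar\partial\Phi(u)=\Delta u\cdot\partial u$ and $\partial P_\varepsilon(u)=-\varepsilon^{-2}(1-|u|^2)\,u\cdot\partial u$. Hence

$$
\bar\partial\Phi(u)=\tau_\varepsilon(u)\cdot\partial u+\partial P_\varepsilon(u).\tag{6}
$$

In the rest of this section, $\varepsilon_k\to0^+$, the maps $u_k$ belong to $H^2(\mathbb T^2;\mathbb R^3)$, and $\tau_k=\tau_{\varepsilon_k}(u_k)$, $P_k=P_{\varepsilon_k}(u_k)$. We assume that, for some constant $\Lambda$,

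$$
|u_k|\le1,\qquad \int_{\mathbb T^2}e_{\varepsilon_k}(u_k)\le\Lambda,\qquad\|\tau_k\|_2\le\Lambda.\tag{7}
$$

**Lemma 2.** *Under (7), $\Delta u_k$ is bounded in $L^1$, and $P_k\to0$ in $L^1$.*

*Proof.* Put $q_k=\varepsilon_k^{-2}(1-|u_k|^2)\ge0$. Then

$$\Delta u_k=\tau_k-q_ku_k,\qquad 4P_k=(1-|u_k|^2)\,q_k .$$

Testing the first identity with $u_k$ gives

$$
\int q_k=\int\big(q_k|u_k|^2+4P_k\big)=\int\big(|\nabla u_k|^2+\tau_k\cdot u_k+4P_k\big)\le C .
$$

Thus $\Delta u_k$ is bounded in $L^1$, and $\|P_k\|_1\le C\max(1-|u_k|^2)$. It remains to show that this maximum tends to zero.

Suppose not. Then, along a subsequence, $1-|u_k(x_k)|^2\ge\delta>0$ at some points $x_k$. Define $U_k(y)=u_k(x_k+\varepsilon_ky)$ on the disc $D_k=\{|y|<1/\varepsilon_k\}$. By scaling,

$$
|U_k|\le1,\qquad\int_{D_k}e_1(U_k)\le\Lambda,\qquad\|\tau_1(U_k)\|_{L^2(D_k)}\le\varepsilon_k\Lambda .
$$

In particular, $U_k$ and $\Delta U_k$ are bounded in $L^2_{\rm loc}(\mathbb R^2)$, so $U_k$ is bounded in $H^2_{\rm loc}$. A subsequence converges weakly in $H^2_{\rm loc}$ and locally uniformly to a map $U$ with

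$$
\tau_1(U)=0,\qquad\int_{\mathbb R^2}e_1(U)\le\Lambda,\qquad1-|U(0)|^2\ge\delta .
$$

The functions $\Phi=\Phi(U)$ and $P=P_1(U)$ lie in $L^1(\mathbb R^2)$, so their Fourier transforms are continuous. By (6) we have $\bar\partial\Phi=\partial P$, that is,

$$
(\zeta_1+i\zeta_2)\,\widehat\Phi(\zeta)=(\zeta_1-i\zeta_2)\,\widehat P(\zeta).
$$

Letting $\zeta\to0$ along the two coordinate axes gives $\widehat\Phi(0)=\widehat P(0)$ and $\widehat\Phi(0)=-\widehat P(0)$. Hence $\int P=0$. This is impossible, because $P$ is continuous and nonnegative, and $P(0)\ge\delta^2/4$. ∎

**Proposition 3.** *Assume (7), and let $u_k\rightharpoonup u$ in $H^1$. Then, for every smooth divergence-free field $\varphi$ on $\mathbb T^2$,*

$$
\int_{\mathbb T^2}(\nabla u_k\odot\nabla u_k):\nabla\varphi\ \longrightarrow\ \int_{\mathbb T^2}(\nabla u\odot\nabla u):\nabla\varphi .
$$

*Proof.* By (5), it suffices to show that every subsequence has a further subsequence along which $\Phi(u_k)\to\Phi(u)$ in distributions.

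First apply Lemma 1 to the components of $\partial u_k$, with $f_k=\frac14\Delta u_k$ and $g_k=0$. This is allowed by Lemma 2. The distributional limit is $\partial u$, so $\partial u_k\to\partial u$ a.e. along a subsequence. Hence $\Phi(u_k)\to\Phi(u)$ a.e.

Now apply Lemma 1 to (6), with $h_k=\Phi(u_k)$, $f_k=\tau_k\cdot\partial u_k$ and $g_k=P_k$. Here $h_k$ and $f_k$ are bounded in $L^1$ by (7). The functions $g_k$ are continuous, and they tend to zero in $L^1$ by Lemma 2. The a.e. limit of $h_k$ is $\Phi(u)$, so $\Phi(u_k)\to\Phi(u)$ in distributions along a further subsequence. ∎

## 3. Proof of the theorem

### Step 1. Estimates for fixed ε

In this step we drop the index from $v_\varepsilon$ and $d_\varepsilon$, and write $\tau=\tau_\varepsilon(d)\in L^2(Q)$.

Ladyzhenskaya's inequality gives $v,\nabla d\in L^4(Q)$. By (1), $\partial_td\in L^2(Q)$ and $\partial_tv\in L^2(0,T;(H^1_\sigma)')$. So $(v,d)\in C([0,T];L^2\times H^1)$, and the following tests are legitimate.

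Test the two equations in (1) with $v$ and $-\tau$ respectively, and add. The coupling terms cancel, since $\operatorname{div}(\nabla d\odot\nabla d)=\nabla e_\varepsilon(d)+(\nabla d)^{\mathsf T}\tau$. For every $t$ we obtain

$$
\tfrac12\|v(t)\|_2^2+\int_{\mathbb T^2}e_\varepsilon(d(t))+\int_0^t\big(\|\nabla v\|_2^2+\|\tau\|_2^2\big)=E_0:=\tfrac12\|v_0\|_2^2+\tfrac12\|\nabla d_0\|_2^2 .\tag{8}
$$

Next put $m=(|d|^2-1)_+$ and test the director equation with $md$. The transport term integrates to zero, so

$$
\frac14\frac{\mathrm d}{\mathrm dt}\int m^2=-\int\Big(m|\nabla d|^2+\tfrac12|\nabla m|^2+\varepsilon^{-2}m^2|d|^2\Big)\le0 .
$$

Since $m(0)=0$, we get $|d|\le1$.

### Step 2. Compactness

Write $v_k=v_{\varepsilon_k}$, $d_k=d_{\varepsilon_k}$ and $\tau_k=\tau_{\varepsilon_k}(d_k)$.

By (8), $v_k$ is bounded in $L^2(0,T;L^4)$ and $\nabla d_k$ is bounded in $L^\infty(0,T;L^2)$. So $\partial_td_k=\tau_k-(v_k\cdot\nabla)d_k$ is bounded in $L^2(0,T;L^{4/3})$.

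Also, $\nabla v_k-v_k\otimes v_k-\nabla d_k\odot\nabla d_k$ is bounded in $L^2(0,T;L^1)$, and $H^3\subset C^1$. So $\partial_tv_k$ is bounded in $L^2(0,T;(H^3_\sigma)')$.

By the Aubin–Lions–Simon lemma, along a subsequence,

$$
d_k\to d\ \text{ in }C([0,T];L^2),\qquad v_k\to v\ \text{ in }L^2(Q)\text{ and in }C([0,T];(H^3_\sigma)').
$$

We may assume that these convergences also hold a.e. in $Q$, and weakly or weakly-∗ in each space in which we have just bounded the sequences. In particular,

$$\tau_k\rightharpoonup\tau:=\partial_td+(v\cdot\nabla)d\quad\text{in }L^2(Q).$$

The uniform convergence in time, together with (8), gives

$$
(v_k(t),d_k(t))\rightharpoonup(v(t),d(t))\quad\text{in }L^2\times H^1\quad\text{for every }t\in[0,T].\tag{9}
$$

It also shows that $(v,d)$ is weakly continuous in $L^2\times H^1$, with value $(v_0,d_0)$ at $t=0$. Finally, $\|1-|d_k(t)|^2\|_2\le2\varepsilon_k\sqrt{E_0}$, so $|d|=1$ a.e. It remains to prove (2), (3) and (4).

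### Step 3. The momentum equation

The pair $(v_k,d_k)$ satisfies (2). By Step 2, every term except the stress passes to the limit. Fix $\varphi$ and put

$$
a_k(t)=\Big|\int_{\mathbb T^2}\big(\nabla d_k\odot\nabla d_k-\nabla d\odot\nabla d\big)(t):\nabla\varphi(t)\Big| .
$$

We must show that $\int_0^Ta_k\to0$. By (8), $a_k\le A$ for a constant $A$ independent of $k$ and $t$.

Fix $M>0$, and let $G_k=\{t:\|\tau_k(t)\|_2\le M\}$. We claim that $a_k\mathbf 1_{G_k}\to0$ a.e. Take any $t$ such that $d_k(t)\in H^2$ for all $k$; almost every $t$ has this property. If $t\in G_k$ for only finitely many $k$, there is nothing to prove. Otherwise, along the indices $k$ with $t\in G_k$, the maps $u_k=d_k(t)$ satisfy (7). By (9) and Proposition 3, $a_k(t)\to0$ along those indices. This proves the claim.

By (8), the complement of $G_k$ has measure at most $E_0/M^2$. Dominated convergence therefore gives

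$$
\limsup_{k\to\infty}\int_0^Ta_k\ \le\ \lim_{k\to\infty}\int_0^Ta_k\mathbf 1_{G_k}+\frac{AE_0}{M^2}=\frac{AE_0}{M^2}.
$$

Letting $M\to\infty$ proves (2).

### Step 4. The director equation and the energy inequality

The penalty force is parallel to $d_k$, so $d_k\times\tau_k=\sum_j\partial_j(d_k\times\partial_jd_k)$. Now $d_k\to d$ boundedly and a.e., while $\tau_k$ and $\nabla d_k$ converge weakly in $L^2(Q)$. Hence

$$
\int_Q(d\times\tau)\cdot\eta+\sum_j(d\times\partial_jd)\cdot\partial_j\eta=0\qquad\text{for all }\eta\in L^2(0,T;H^1).
$$

Take $\eta=d\times\xi$. Since $|d|=1$, we have $d\cdot\partial_jd=0$ and $d\cdot\tau=0$. Lagrange's identity then gives

$$
(d\times\tau)\cdot(d\times\xi)=\tau\cdot\xi,\qquad
(d\times\partial_jd)\cdot\partial_j(d\times\xi)=\partial_jd\cdot\partial_j\xi-|\partial_jd|^2\,d\cdot\xi .
$$

This proves (3), which says that $\tau=\Delta d+|\nabla d|^2d$. Finally, (4) follows from (8), (9) and the weak lower semicontinuity of norms. ∎

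**Remark (weakly convergent data).** The proof also allows initial data $(v_0^k,d_0^k)$, with $|d_0^k|=1$, that converge only weakly to $(v_0,d_0)$ in $L^2_\sigma\times H^1$. A remark in [11, Section 2] leaves this case in doubt. One replaces $E_0$ by the supremum of the initial energies in the bounds above. The initial term in (2) is linear in the data, so it passes to the limit. All conclusions hold, except that the right side of (4) becomes $\liminf_k(\|v_0^k\|_2^2+\|\nabla d_0^k\|_2^2)$, taken along the chosen subsequence.
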